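\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}

\title{On the universality of linear extension majority graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The majority graph of a finite poset has an arc $x\to y$ when most linear
extensions put $x$ before~$y$. We prove that every oriented graph is an induced
subgraph of the majority graph of a poset of height two. In height three one can
also require that there are no other directed cycles. In particular, the shortest
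majority cycle can have any length $\ell\ge 3$. We also show that every rational
distribution on the orderings of $k$ elements that is close enough to uniform is
realized exactly by a poset of height two. The proofs use volumes of slices of
order polytopes.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A classical theorem of McGarvey \cite{McG} says that any pattern of wins, losses
and ties can arise from pairwise majority voting. Here we prove that this remains
true when the electorate must consist of all linear extensions of a poset, each
voting once.

Let $P=(X,\prec)$ be a poset on $n$ elements. Let $L:X\to\{1,\ldots,n\}$ be a
uniformly random \emph{linear extension}, i.e.\ an order-preserving bijection.
The \emph{margin} of $x$ over $y$ is
\[
\mu(x,y)\ :=\ \PP\big[L(x)<L(y)\big]\,-\,\PP\big[L(y)<L(x)\big].
\]
The \emph{majority graph} $\Gamma(P)$ has vertex set $X$ and an arc $x\to y$
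whenever $\mu(x,y)>0$. It is an \emph{oriented graph}: it has no loops and no
pairs of opposite arcs. Its directed cycles are called \emph{majority cycles}.
The \emph{height} of $P$ is the largest number of elements in a chain.

The majority relation need not be transitive. Fishburn found majority cycles in
\cite{F74}, and posets in which every element is beaten by another in~\cite{F76}.
Cycles were later found in posets of height two \cite{EFG} and in interval
orders~\cite{BFW}. They have been catalogued by computer for posets with up to
$14$ elements, see \cite{GF,DDD,Gup}. This work leaves open which oriented graphs
occur inside majority graphs. Our main result settles the question.

\begin{thm}[Main theorem]\label{t:main}
Let $G$ be a finite oriented graph.
\begin{enumerate}
\item There is a poset $P$ of height two such that $G$ is an induced subgraph
of~$\Gamma(P)$.
\item There is a poset $P$ of height three such that $G$ is an induced subgraph
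of~$\Gamma(P)$, and every majority cycle of $P$ lies in~$G$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:girth}
For every $\ell\ge 3$, there is a poset which has exactly one majority cycle,
and this cycle has length~$\ell$.
\end{cor}

Note that approximating the margins is not enough here. A non-edge of $G$ is an
equality between two numbers of linear extensions, and
Corollary~\ref{c:girth} requires $\ell(\ell-3)/2$ such equalities at once. For
$\ell\ge5$ they cannot come from symmetries of the poset, see~\S\ref{ss:sym}. We
obtain them by prescribing all margins exactly.

\begin{thm}\label{t:margins}
For every $k\ge 17$ there is $\delta>0$ with the following property. Let
$(b_{xy})$ be a rational skew-symmetric $k\times k$ matrix with all
$|b_{xy}|<\delta$. Then there is a poset of height two whose minimal elements are
exactly $1,\ldots,k$, and such that $\mu(x,y)=b_{xy}$ for all $1\le x,y\le k$.
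\end{thm}

If we allow additional minimal elements, we can prescribe the whole distribution
of the relative order.

\begin{thm}\label{t:law}
For every $k\ge 2$ there is $\delta>0$ with the following property. Let $\nu$ be a
probability distribution on the orderings of a $k$-element set $K$, with rational
values, such that $|\nu(\tau)-1/k!|<\delta$ for all~$\tau$. Then there is a poset
of height two containing $K$, in which the ordering of $K$ induced by $L$ has
distribution~$\nu$.
\end{thm}

Some smallness assumption is necessary in both theorems, see~\S\ref{ss:small}.

\subsection*{Paper structure}
In Section~\ref{s:slices} we compute the volumes of slices for a family of order
polytopes. This gives coordinates in which the numbers of linear extensions are
multilinear, up to a common factor. In Section~\ref{s:margins} we use these
coordinates to reduce Theorem~\ref{t:margins} to linear algebra. We prove the Main
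Theorem in Section~\ref{s:graph} and Theorem~\ref{t:law} in Section~\ref{s:law}.
Section~\ref{s:finrem} contains final remarks.

\section{Slices of order polytopes}\label{s:slices}

\subsection{Definitions and notation}\label{ss:def}
The \emph{order polytope} $\mathcal O(P)$ is the set of $u\in[0,1]^X$ such that
$u_x\le u_y$ for all $x\prec y$. It is triangulated by simplices of equal volume,
one for each linear extension \cite{S86}. Thus sorting the coordinates of a
uniformly random point of $\mathcal O(P)$ gives a uniformly random linear
extension.

Let $A$ be a set with $N$ elements. For an ordering $\pi$ of $A$, denote by
$T_j(\pi)$ the set of its \emph{last} $j$ elements, where $0\le j\le N$.

Suppose that for every nonempty $S\subseteq A$ we are given a poset $Q_S$ with
$m_S$ elements. Let $P(A,Q)$ be the disjoint union of the antichain $A$ and all
the posets~$Q_S$, with the added relations
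\[
a\prec q \qquad\text{for all } \ a\in S,\ q\in Q_S\,.
\]
The set of minimal elements of $P(A,Q)$ is~$A$. If every $Q_S$ is a nonempty
antichain, then $P(A,Q)$ has height two.

\subsection{A product formula}

\begin{lemma}\label{l:product}
The probability that a random linear extension of $P(A,Q)$ induces the ordering
$\pi$ on $A$ is proportional to
\[
\prod_{j=1}^N\frac1{f(T_j(\pi))}\,,\qquad\text{where}\quad
f(T)\ :=\ |T|\,+\sum_{S:\ S\cap T\ne\varnothing}m_S\,.
\]
\end{lemma}

\begin{proof}
Fix the coordinates $(u_a)_{a\in A}$, and let $h_S:=\max_{a\in S}u_a$. The
corresponding slice of the order polytope is
\begin{equation}\label{eq:slice}
\prod_{S}\Big(h_S\one+(1-h_S)\,\mathcal O(Q_S)\Big),
\end{equation}
where $\one$ is the all-one vector. Its volume is a constant times
$\prod_S(1-h_S)^{m_S}$. Substitute $u_a=1-e^{-t_a}$, which does not change the
relative order of the coordinates. The density of $t\in\RR_{\ge0}^A$ is then
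proportional to
\begin{equation}\label{eq:density}
\exp\Big(-\sum_{a\in A}t_a\,-\,\sum_S m_S\max_{a\in S}t_a\Big).
\end{equation}
Consider the cone on which the coordinates of $t$ are ordered by~$\pi$. Write them
as $t_{(1)}\ge\cdots\ge t_{(N)}$, and let $\gamma_j:=t_{(j)}-t_{(j+1)}$, where
$t_{(N+1)}:=0$. The map $t\mapsto\gamma$ is a volume preserving bijection from
this cone onto~$\RR_{\ge0}^N$. We have
\[
\sum_{a\in A} t_a\ =\ \sum_{j=1}^N j\,\gamma_j
\qquad\text{and}\qquad
\max_{a\in S}t_a\ =\sum_{j:\ T_j(\pi)\cap S\ne\varnothing}\gamma_j\,.
\]
Thus \eqref{eq:density} equals $\exp\big(-\sum_j f(T_j(\pi))\gamma_j\big)$.
Integrating over $\gamma$ gives the result.
\end{proof}

\begin{ex}
Let $A=\{a,b\}$, let $Q_{\{a\}}$ be a single point, and let the other $Q_S$ be
empty. Then $f(\{a\})=2$ and $f(\{b\})=1$, so the orderings $ab$ and $ba$ have
weights in the ratio $1:\frac12$. Indeed, $a$ precedes $b$ in two of the three
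linear extensions.
\end{ex}

\subsection{Free weights}
For a positive function $w$ on the nonempty subsets of $A$, let $\PP_w$ be the
probability distribution on the orderings of $A$ given by
\[
\PP_w(\pi)\ \propto\ \prod_{j=1}^N w(T_j(\pi)).
\]
The next lemma shows that near $w=1$, these weights can be chosen independently
of each other.

\begin{lemma}\label{l:free}
There is $\eta=\eta(N)>0$ with the following property. Suppose $w$ is rational,
and $|w(T)-1|<\eta$ for all~$T$. Then there are positive integers $c_S$ such that,
for every integer $M\ge2$ and all posets $Q_S$ of sizes
\begin{equation}\label{eq:sizes}
m_S\ =\ \begin{cases} Mc_S-1 & \text{if } |S|=1,\\ Mc_S & \text{if } |S|\ge 2,\end{cases}
\end{equation}
the ordering of $A$ induced by a random linear extension of $P(A,Q)$ has
distribution~$\PP_w$.
\end{lemma}

\begin{proof}
For a real function $c$ on the nonempty subsets of $A$, let
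$f_c(T):=\sum_{S\cap T\ne\varnothing}c_S$. We have
\[
f_c(A)-f_c(A\smallsetminus T)\ =\ \sum_{\varnothing\ne S\subseteq T}c_S\,.
\]
By M\"obius inversion, $c\mapsto f_c$ is an invertible linear map on the space of
functions on nonempty subsets. It is defined over~$\mathbb Q$.

Let $f_1$ be the image of the constant function~$1$. It is positive on nonempty
sets, and $f_1(T)$ depends only on~$|T|$. Define $c$ by $f_c=f_1/w$. Then $c$ is
rational. For small $\eta$ it is close to $1$, and hence positive. Multiply $c$ by
a common denominator. With the sizes \eqref{eq:sizes}, the function $f$ in
Lemma~\ref{l:product} equals $Mf_c$, which is a constant multiple of $f_1/w$.
Since $\prod_jf_1(T_j(\pi))$ does not depend on~$\pi$, the result follows.
\end{proof}

\section{Prescribing the margins}\label{s:margins}

\subsection{Setup}
Let $A=\ZZ/k\ZZ$, where $k\ge17$. A $3$-element subset of $A$ is a \emph{block} if
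its elements sum to zero. Two distinct blocks share at most one element, so a
$4$-element subset contains at most one block. We call a $4$-element subset
\emph{special} if it contains a block.

Let $\Lambda$ be the space of real skew-symmetric $A\times A$ matrices, with the
entrywise inner product. For $a,b\in\RR^A$, let $(a\wedge b)_{xy}:=a_xb_y-a_yb_x$.
Write $\one_T$ for the indicator vector of $T$, and $e_x:=\one_{\{x\}}$. Let
\[
U\ :=\ \{b\wedge\one\,:\,b\in\RR^A\}\ \subset\ \Lambda.
\]
For $B\in\Lambda$, denote by $B'$ and $B''$ the orthogonal projections of $B$ onto
$U$ and~$U^\perp$. Both projections are defined over~$\mathbb Q$.

For a $4$-element subset $T\subset A$, let
\[
d_T\ :=\ \begin{cases}\one_S\wedge e_x & \text{if $T=S\cup\{x\}$ for a block $S$},\\
0&\text{if $T$ is not special.}\end{cases}
\]
Let $D:=\binom k4$. For $\theta\in\RR$, define a linear map
$\Phi_\theta:\RR^D\to\RR\oplus U\oplus U^\perp$ by
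\[
\Phi_\theta(p)\ :=\ \sum_{|T|=4}p_T\,\big(1,\ \one_T\wedge\one+\theta\, d_T',\ d_T''\big).
\]

\subsection{Surjectivity}

\begin{lemma}\label{l:onto}
The map $\Phi_0$ is surjective, and $\Phi_0(\one)=(D,0,0)$.
\end{lemma}

\begin{proof}
The vector $\sum_T\one_T$ is constant, so $\sum_T\one_T\wedge\one=0$. Summing over
the blocks $S$, we also have
\[
\sum_Td_T\ =\ \sum_{S}\one_S\wedge(\one-\one_S)\ =\ \sum_S\one_S\wedge\one\ \in\ U.
\]
This proves the second claim.

For the first claim, consider a linear functional which vanishes on the image
of~$\Phi_0$. Every functional on $U$ has the form $b\wedge\one\mapsto\langle a,b\rangle$,
where $\sum_xa_x=0$. We are thus given $\alpha\in\RR$, such a vector $a$, and a
matrix $C\in U^\perp$, which satisfy
\begin{equation}\label{eq:annihilate}
\alpha\,+\,\sum_{x\in T}a_x\,+\,\langle C,d_T\rangle\ =\ 0\qquad\text{for all }|T|=4.
\end{equation}
We need to show that $\alpha$, $a$ and $C$ are zero.

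\smallskip\noindent\textbf{Step 1.}
Let $x\ne y$. Choose distinct $r_1,r_2,r_3\in A\smallsetminus\{x,y\}$ one at a
time, so that neither $\{r_1,r_2,r_3,x\}$ nor $\{r_1,r_2,r_3,y\}$ contains a block.
This is possible, since at most $2$, $5$ and $9$ values are excluded at the three
steps. Applying \eqref{eq:annihilate} to these two sets gives $a_x=a_y$. Hence
$a=0$, and then $\alpha=0$.

\smallskip\noindent\textbf{Step 2.}
Fix $x\in A$, and let $\phi(y):=C_{yx}$ for $y\ne x$. By \eqref{eq:annihilate},
we have $\sum_{y\in S}\phi(y)=0$ for every block $S$ which avoids~$x$.

Call a pair $\{y,z\}\subset A\smallsetminus\{x\}$ \emph{missing} if
$-y-z\in\{x,y,z\}$. Every other pair in $A\smallsetminus\{x\}$ lies in exactly one
block avoiding $x$, and a missing pair lies in none. Each $y$ is in at most four
missing pairs, since the equation $2z=-y$ has at most two solutions. Therefore,
the number $\beta_y$ of blocks which contain $y$ and avoid $x$ is at least
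$(k-6)/2$. We obtain:
\begin{align*}
0\ =\ \sum_{S\not\ni x}\Big(\sum_{y\in S}\phi(y)\Big)^2
\ &=\ \sum_y(\beta_y-1)\phi(y)^2+\Big(\sum_y\phi(y)\Big)^2
-2\sum_{\{y,z\}\text{ missing}}\phi(y)\phi(z)\\
&\ge\ \sum_y(\beta_y-5)\,\phi(y)^2\ \ge\ \frac{k-16}{2}\,\sum_y\phi(y)^2.
\end{align*}
Since $k\ge17$, this gives $\phi=0$. As $x$ was arbitrary, we have $C=0$.
\end{proof}

\subsection{Solving for the weights}
For an ordering $\pi$ of $A$, define $\sigma(\pi)\in\Lambda$ by
$\sigma(\pi)_{xy}=1$ if $x$ comes after $y$, and $\sigma(\pi)_{xy}=-1$ if $x$ comes
before~$y$. The matrix of margins under $\PP_w$ is then $-\EE_w[\sigma]$.

\begin{lemma}\label{l:solve}
For every $\eta>0$ there is $\delta>0$ with the following property. For every
rational $B\in\Lambda$ with all $|B_{xy}|<\delta$, there are rational weights $w$
such that $|w(T)-1|<\eta$ for all $T$, and $\EE_w[\sigma]=B$.
\end{lemma}

\begin{proof}
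Let $0<\theta<1$, let $\ve:=4\theta/(1-\theta)$, and let $p\in\RR^D$ be positive.
Define
\[
w(T)\ :=\ \begin{cases}
1+\ve&\text{if $T$ is a block},\\
p_T/(1+\ve/4)&\text{if $|T|=4$ and $T$ is special},\\
p_T&\text{if $|T|=4$ and $T$ is not special},\\
1&\text{otherwise.}\end{cases}
\]
Under $\PP_w$, the probability that $T_4(\pi)=T$ is proportional to~$p_T$.
Condition on this event.

If $T$ is not special, then $\pi$ is uniform among the orderings with
$T_4(\pi)=T$, and the mean of $\sigma$ is $\one_T\wedge\one$. If $T=S\cup\{x\}$ for
a block $S$, the conditional distribution is a mixture. With probability
$4/(4+\ve)=1-\theta$, it is the same uniform distribution. With probability
$\theta$, it is uniform among the orderings which also have $T_3(\pi)=S$, and there
the mean of $\sigma$ is $\one_T\wedge\one+\one_S\wedge e_x$. Therefore,
\[
\EE_w[\sigma]\ =\ \frac{\sum_Tp_T\,(\one_T\wedge\one+\theta\,d_T)}{\sum_Tp_T}\,.
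\]
It thus suffices to solve the \emph{linear} system
\[
\Phi_\theta(p)\ =\ v,\qquad\text{where}\quad v\,:=\,D\cdot\big(1,\ B',\ B''/\theta\big).
\]

By Lemma~\ref{l:onto}, the map $\Phi_0$ has a rational right inverse~$R$. For all
small $\theta$, the map $\Phi_\theta R$ is invertible and its inverse has norm at
most~$2$. Take $\theta$ rational, and let
\[
p\ :=\ \one\,+\,R\,(\Phi_\theta R)^{-1}\big(v-\Phi_\theta(\one)\big).
\]
This is a rational solution. By Lemma~\ref{l:onto} again, we have
$\Phi_\theta(\one)=(D,O(\theta),0)$. Hence
\[
\|p-\one\|\ =\ O\big(\theta+\|B\|/\theta\big),
\]
where the implied constant depends only on~$k$. Now choose $\theta$ small, and then
choose $\delta$ small compared to~$\theta^2$. Then $p$ is positive and all weights
are within $\eta$ of~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:margins}]
Apply Lemma~\ref{l:solve} with $\eta=\eta(k)$ and $B=(-b_{xy})$. Then apply
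Lemma~\ref{l:free} with $M=2$, taking every $Q_S$ to be an antichain.
\end{proof}

\section{The whole majority graph}\label{s:graph}

Lemma~\ref{l:free} fixes the sizes of the posets $Q_S$, but not their structure.
We use this freedom to keep their elements off all majority cycles.

\subsection{Claws}
For $r\ge2$, the \emph{$r$-claw} is the poset with one \emph{root} below an
antichain of $r-1$ \emph{leaves}. Let $\xi_r$ and $\zeta_r$ be the coordinates of
the root and of a fixed leaf, in a uniformly random point of its order polytope.

\begin{lemma}\label{l:claws}
Let $r_1>\cdots>r_s\ge2$. Let $Y$ and $Z$ be independent random variables,
distributed as an earlier and a later term of the sequence
\[
\xi_{r_1},\ \ldots,\ \xi_{r_s},\ \zeta_{r_1},\ \ldots,\ \zeta_{r_s}\,.
\]
Then $\PP[Y<Z]>\frac12$.
\end{lemma}

\begin{proof}
The root has density $r(1-u)^{r-1}$. Given the root, a leaf is uniform on
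$[\xi_r,1]$. Thus $-\log(1-\xi_r)$ and $-\log(1-\zeta_r)$ are distributed as $E/r$
and $E/r+E'$, where $E,E'$ are independent standard exponential variables. It
follows that the sequence is stochastically increasing, and that its terms have
distinct distributions with positive densities on $(0,1)$. The distribution
functions therefore satisfy $F_Y\ge F_Z$, with strict inequality on an interval.
Hence $\PP[Y<Z]=\int F_Y\,dF_Z>\int F_Z\,dF_Z=\frac12$.
\end{proof}

\subsection{Proof of Main Theorem~\ref{t:main}}
Adding isolated vertices creates no cycles, so we can assume that $G$ has vertex
set $A=\ZZ/k\ZZ$ with $k\ge17$. Fix a small rational $b>0$. Let $b_{xy}=b$ and
$b_{yx}=-b$ for every arc $x\to y$, and let $b_{xy}=0$ on non-adjacent pairs.
Part~(1) follows from Theorem~\ref{t:margins}.

For part~(2), take the weights $w$ given by Lemma~\ref{l:solve} for $B=(-b_{xy})$,
and the integers $c_S$ given by Lemma~\ref{l:free}. Choose pairwise distinct primes
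$r_S$ such that $r_S\nmid c_S$. By the Chinese remainder theorem, there are
arbitrarily large $M$ for which $r_S$ divides the size $m_S$ in \eqref{eq:sizes},
for all~$S$. For such $M$, let $Q_S$ be the disjoint union of $m_S/r_S$ copies of
the $r_S$-claw. The poset $P=P(A,Q)$ has height three, and $\Gamma(P)$ induces $G$
on $A$ for every such~$M$.

Let $u$ be uniform in $\mathcal O(P)$. The density \eqref{eq:density} is now
proportional to $\exp\big(-M\sum_Sc_S\max_{a\in S}t_a\big)$, so the distribution of
$Mt$ does not depend on~$M$. Hence $u_a\to0$ in probability as $M\to\infty$, for all
$a\in A$. By \eqref{eq:slice}, the coordinates on distinct claws converge jointly in
distribution to independent uniform points of the order polytopes of these claws.

Define the \emph{type} of an element of $Q_S$ to be the set $S$, together with the
label ``root'' or ``leaf''. Order the types as in Lemma~\ref{l:claws}. The number of
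orbits of pairs under the automorphism group of $P$ is bounded independently
of~$M$. So for all large $M$ the following hold simultaneously.

\smallskip
\noindent$\bullet$ If $a\in A$ and $q\notin A$, then $a\to q$, since $\mu(a,q)\to1$.

\noindent$\bullet$ If $q,q'\notin A$ and the type of $q$ is earlier, then $q\to q'$.
For elements of different claws this follows from Lemma~\ref{l:claws}. In the same
claw we have $q\prec q'$.

\noindent$\bullet$ If $q,q'\notin A$ have the same type, then an automorphism of $P$
exchanges them, so $\mu(q,q')=0$.

\smallskip\noindent
Thus no arc enters $A$ from outside, and every arc outside of $A$ strictly
increases the type. Therefore, every directed cycle lies in~$A$. \qed

\medskip
Corollary~\ref{c:girth} is the case when $G$ is a directed cycle of length~$\ell$.

\section{Prescribing the distribution}\label{s:law}

\subsection{Construction}
Let $H$ be the set of pairs $h=(\tau,s)$, where $\tau$ is an ordering of $K$ and
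$s=(s_0,\ldots,s_{k-1})\in\{\pm1\}^k$. Write $\chi(s):=s_0\cdots s_{k-1}$. Let
$A:=K\sqcup H$ and $N:=|A|$. For $h=(\tau,s)$ and $0\le j\le k$, let
\[
W_{h,j}\ :=\ \big(H\smallsetminus\{h\}\big)\cup T_j(\tau).
\]
These sets are pairwise distinct, and $W_{h,k}=A\smallsetminus\{h\}$. Given small
rational numbers $\ve>0$ and $(z_\tau)$, define
\[
w(W_{h,j})\,:=\,1+\ve s_j\quad\text{for }0\le j<k,\qquad
w(W_{h,k})\,:=\,1+z_\tau\,\chi(s),
\]
and let $w(T):=1$ for all other sets~$T$.

\begin{lemma}\label{l:law}
For every ordering $\rho$ of $K$, we have:
\[
\sum_{\pi:\ \pi|_K=\rho}\ \prod_{j=1}^Nw(T_j(\pi))\ =\ \frac{N!}{k!}\,+\,(2\ve)^k\,(|H|-1)!\ z_\rho\,.
\]
\end{lemma}

\begin{proof}
The chain $T_1(\pi)\subset\cdots\subset T_N(\pi)$ can contain $W_{h,j}$ only if $h$
is the earliest element of $H$ in~$\pi$. Expand the product as a sum over subsets of
this chain, writing each weight as $1+(w-1)$. The empty subset contributes $N!/k!$
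in total. Every other term is indexed by a single $h=(\tau,s)$ and a nonempty
$J\subseteq\{0,\ldots,k\}$. It contributes
\[
n(\tau,J,\rho)\ \prod_{j\in J}\big(w(W_{h,j})-1\big),
\]
where $n(\tau,J,\rho)$ is the number of $\pi$ with $\pi|_K=\rho$ whose chain
contains $W_{h,j}$ for all $j\in J$. This number does not depend on $s$, as one sees
by transposing two elements of~$H$.

Now sum over~$s$. Up to a factor independent of $s$, the product above is a
character of the group $\{\pm1\}^k$. For nonempty $J$, this character is trivial
only when $J=\{0,\ldots,k\}$. So only this $J$ survives, and it contributes
$(2\ve)^kz_\tau\,n(\tau,J,\rho)$. In this case $\pi$ must consist of $h$, followed by
$K$ in the order $\tau$, followed by the rest of $H$ in any order. Thus
$n(\tau,J,\rho)$ equals $(|H|-1)!$ if $\tau=\rho$, and is zero otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{t:law}}
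Fix a rational $\ve$ with $0<\ve<\eta(N)$, and let
\[
z_\tau\ :=\ \frac{N!}{(2\ve)^k\,(|H|-1)!}\,\Big(\nu(\tau)-\frac1{k!}\Big).
\]
These numbers are rational, and $|z_\tau|<\eta(N)$ when $\delta$ is small enough. By
Lemma~\ref{l:law}, the restriction of $\PP_w$ to $K$ is~$\nu$. Now apply
Lemma~\ref{l:free}, taking every $Q_S$ to be an antichain. \qed

\section{Final remarks}\label{s:finrem}

\subsection{}
The study of linear extensions through volumes of slices of the order polytope goes
back to Stanley \cite{S81} and to Kahn and Saks~\cite{KS}, who used it to prove
inequalities. Lemma~\ref{l:product} is a close relative of the hook length formula
for forests \cite[\S5.1.4]{Knu}. The functions $f_c$ with $c\ge 0$ are known as
coverage functions, and the M\"obius inversion in Lemma~\ref{l:free} is standard.

\subsection{}\label{ss:sym}
Let $x\to y\to z$ be consecutive arcs of a shortest majority cycle, of length at
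least~$5$. Then $\mu(x,z)=0$. The two obvious reasons for such a tie are an
automorphism which exchanges $x$ and~$z$, and an order-reversing symmetry which
fixes both. Either one would produce a path $z\to y'\to x$, and hence a cycle of
length~$4$. So neither can explain these ties in Corollary~\ref{c:girth}.

\subsection{}\label{ss:small}
Theorem~\ref{t:law} cannot hold for all $\nu$, because of Shepp's XYZ
inequality~\cite{She}. Theorem~\ref{t:margins} cannot hold for all margins. For
example, $\mu(x,y)+\mu(y,z)+\mu(z,x)\le1$ in every electorate, and Yu \cite{Yu}
proved a further transitivity law for posets. We do not determine the full set of
attainable distributions. Theorem~\ref{t:law} shows that no polynomial inequality
valid on this set can fail near the uniform distribution.

\subsection{}
Erd\H os \cite{Erd} showed that for every $r$ there are arbitrarily large
tournaments in which any $r$ vertices are all beaten by a common vertex. In our
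proof of the Main Theorem, the minimal elements beat all other elements. Hence, for
every $r$, there is a poset in which any $r$ elements are all beaten by a common
element. The case $r=1$ is Fishburn's theorem in~\cite{F76}.

\subsection{}
Our posets are very large, and we did not try to optimize their size or the
constant~$17$. We do not know whether part~(2) of the Main Theorem holds in height
two, or whether every oriented graph can be realized in a poset of polynomial size.

\end{document}
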